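\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}

\title[The cusp theorem for EHD equations]{A short proof of the cusp theorem for axisymmetric ElectroHydroDynamic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\partial}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
Smit Vega Garcia, Varvaruca and Weiss proved that, in the axisymmetric
ElectroHydroDynamic equations without surface tension, an injective free
boundary curve reaches the axis as a cusp, provided that the energy in the
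ball of radius $r$ is at least $Cr^{2\gamma+1}$ for some $\gamma\in(0,1/2)$.
We give a short and elementary proof, whose main step is one domain variation.
The proof shows that no variational solution satisfies this non-degeneracy
condition, so that the theorem holds because its hypotheses are never met.
The same computation yields the optimal upper bound $Cr^3$ for the energy.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The surface of a conducting liquid in a strong electric field may be drawn
into a cone, as described by Taylor in 1964 \cite{taylor}, and then into a
thin jet. With the tip of such a jet in mind, Smit Vega Garcia, Varvaruca and
Weiss \cite{SVW} studied the steady potential flow of a perfectly conducting
ideal fluid surrounded by a dielectric gas, neglecting gravity and surface
tension. Under axial symmetry the electric potential and the Stokes stream
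function are the positive and the negative part of one function $u$. It
depends on the distance $x_1$ to the axis and on the height $x_2$, and solves
\begin{equation}\label{EHD}
\begin{aligned}
\dv(x_1\nabla u)&=0 &&\text{in the gas phase }\{u>0\},\\
\dv\Big(\frac1{x_1}\nabla u\Big)&=0 &&\text{in the fluid phase }\{u<0\},\\
x_1|\nabla u^+|^2&=\frac1{x_1}|\nabla u^-|^2 &&\text{on }\D\{u>0\}.
\end{aligned}
\end{equation}
The domain $\Om$ of $u$ is a connected, relatively open subset of
$\{x_1\ge0\}$. As in \cite{SVW}, the point under study is the origin, which
belongs to $\Om$. The energy in the half disc of radius $r$ is
\[
I(r):=\int_{B_r^+}\Big(x_1|\nabla u^+|^2+\frac1{x_1}|\nabla u^-|^2\Big)dx .
\]
The main result of \cite{SVW} reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{SVW}}]\label{T:main}
Let $u$ be a weak solution of \eqref{EHD} (see Definition \ref{D:sol}) with
$0\in\D\{u>0\}$. Assume that near the origin $\D\{u>0\}\cap B_1^+$ is a
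continuous injective curve $\sigma=(\sigma_1,\sigma_2):[0,1)\to\R^2$ with
$\sigma(0)=0$. Assume also that, for some $\gamma\in(0,1/2)$ and $C,r_0>0$,
\begin{equation}\label{nondeg}
I(r)\ge Cr^{2\gamma+1}\quad\text{for all }r\in(0,r_0).
\end{equation}
Then the free boundary is asymptotically a cusp:
$|\sigma_1(t)/\sigma_2(t)|\to0$ as $t\to0+$.
\end{theorem}

The proof in \cite{SVW} is a blow-up argument. One phase is removed from the
limit by a formula of Alt--Caffarelli--Friedman type \cite{ACF}, which rests
on an eigenvalue inequality on the sphere. A formula of Weiss type
\cite{weiss,VW} keeps the limit from vanishing. Finally, $W^{2,p}$ estimates
and the semicontinuity of Hausdorff content produce a large critical zero set,
in contradiction to results of Caffarelli and Friedman (see \cite{CF}). We know
of no other proof. Du and Zhao \cite{DZ}, who have recently treated the planar
problem with gravity, describe \cite{SVW} as the only earlier study of
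singular interfaces for these equations.

The proof given here needs none of these tools. It uses integration by parts
and three functions of one variable, and no estimate is quoted from the
literature. We show that every variational solution satisfies
$\int_0^R r^{-3}I(r)\,dr<\infty$, which is incompatible with \eqref{nondeg}.
Thus Theorem \ref{T:main} is true as stated, but \emph{no solution satisfies
its hypotheses}, whatever the shape or the regularity of the free boundary. In
particular there are no fluid-filled cusps in this range of $\gamma$; to
exclude them for small $\gamma$ was left open in \cite[Section 1]{SVW}. A few
more lines give the optimal rate.

\begin{theorem}\label{T:decay}
Let $u$ be a variational solution of \eqref{EHD}, and let
$\overline{B_R^+}\subset\Om$. Then
\[
I(r)\le12\Big(\frac rR\Big)^3I(R)\quad\text{for all }r\in(0,R].
\]
\end{theorem}

So \eqref{nondeg} fails for every $\gamma<1$, while for $\gamma=1$ the
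statement of Theorem \ref{T:main} is false (Remark \ref{R:sharp}). We make no
claim about the shape of the free boundary when the energy decays like $r^3$
or faster.

The idea is to vary the domain along the \emph{reflected} radial field
$(x_1,-x_2)$, in place of the field $(x_1,x_2)$ used in \cite{SVW}. Split
$I=I_++I_-$ into the contributions of the gas and of the fluid, and define $H$
like $I$, with $(\D_2u^\pm)^2-(\D_1u^\pm)^2$ instead of $|\nabla u^\pm|^2$.
We obtain
\begin{equation}\label{idea}
rH'-2H=I_+-I_-,\qquad |H|\le I_++I_-.
\end{equation}
To see why this helps, suppose that there is no fluid and that $H$ and $I_+>0$
are multiples of $r^k$. Then \eqref{idea} forces $|k-2|\ge1$, whereas
$k=2\gamma+1$ lies in $(1,2)$. In the actual proof, the bounds $I_+=o(r)$ and
$I_-=O(r^3)$ (section \ref{S:notion}) allow us to integrate \eqref{idea}
twice (sections \ref{S:identity} and \ref{S:cusp}).

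Several of the ingredients have a history. Lemma \ref{L:parts} is contained in
\cite[Section 5]{SVW}, and is reproved here. Lemma \ref{L:gas} expresses the
finiteness of the weighted Dirichlet integral of \cite{ACF}. Lemma
\ref{L:fluid} is based on the classical substitution $u^-/x_1^2$, which turns
a stream function into a harmonic function of five variables
\cite{weinstein}. Up to a factor, the integrand of $H$ is the real part of the
Hopf differential. For planar harmonic functions the analogue of \eqref{idea}
is $rH'=2H$, the mean value property of that differential. De Philippis,
Hirsch and Nahon \cite{DHN} use the Hopf differential to prove that stationary
solutions of the planar Bernoulli problem are Lipschitz, and Restrepo
\cite{restrepo} improves the regularity of H\"older continuous stationary
solutions that are harmonic off their zero set. These results do not concern
the weights in \eqref{EHD}. Extracting a term of one sign from axial symmetry
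by a special test function is familiar from the Euler equations \cite{CI,JX}.
We have not seen \eqref{idea} or Theorem \ref{T:decay} elsewhere.

\section{Notation}\label{S:notation}

We follow the conventions of \cite{SVW}. Thus $u^+=\max(u,0)$,
$u^-=\min(u,0)$,
\[
B_r^+=\{x\in\R^2: x_1>0,\ |x|<r\},\qquad
\D B_r^+=\{x\in\R^2: x_1>0,\ |x|=r\},
\]
$dS$ is arc length and $\D_r$ is the radial derivative. In a formula
containing $\pm$, either all upper or all lower signs are to be taken. The
space $V^{1,2}(\Om)$ consists of those $u\in W^{1,2}(\Om)$ for which
$x_1^{\pm1}\big(|\nabla u^\pm|^2+(u^\pm)^2\big)$ is integrable for both signs.

We fix $R>0$ with $\overline{B_R^+}\subset\Om$, and put
\[
e_\pm:=x_1^{\pm1}|\nabla u^\pm|^2,\qquad
I_\pm(r):=\int_{B_r^+}e_\pm\,dx,\qquad
J_\pm(r):=\int_{\D B_r^+}x_1^{\pm1}(u^\pm)^2\,dS .
\]
All radial cut-off functions will be of the form
\begin{equation}\label{g}
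g(s)=\int_s^\infty\psi(t)\,dt,\qquad
\psi\text{ continuous with compact support in }(0,R).
\end{equation}
Such a $g$ is of class $C^1$, is constant near $0$ and vanishes near $R$. If
$f\in L^1(B_R^+)$, then $F(r)=\int_{B_r^+}f\,dx$ is absolutely continuous on
$[0,R]$, with $F'(r)=\int_{\D B_r^+}f\,dS$ a.e., and Fubini's theorem gives
\begin{equation}\label{fubini}
\int_{B_R^+}g(|x|)f\,dx=\int_0^R\psi F\,dr,\qquad
\int_{B_R^+}g'(|x|)f\,dx=-\int_0^R\psi F'\,dr .
\end{equation}
Relations involving derivatives in $r$ are understood to hold a.e.\ in
$(0,R)$.

\section{Notion of solution and one-phase considerations}\label{S:notion}

\begin{definition}[{\cite[Definitions 3.1 and 7.2]{SVW}}]\label{D:sol}
A function $u\in V^{1,2}(\Om)$ is a \emph{variational solution} of \eqref{EHD}
if it has the following three properties.
\begin{enumerate}
\item[(i)] It is continuous in $\Om\cap\{x_1>0\}$ and of class $C^2$ in
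$\Om\cap\{x_1>0\}\cap\{u\ne0\}$.
\item[(ii)] For both signs, $x_1^{\pm1}u\,\D_1u\to0$ as $x$ tends within
$\{\pm u>0\}$ to any point of $\Om\cap\{x_1=0\}$.
\item[(iii)] For every $\phi\in C^1_0(\Om;\R^2)$ with $\phi_1=0$ on
$\{x_1=0\}$,
\begin{equation}\label{var}
\sum_\pm\int_\Om x_1^{\pm1}\Big(|\nabla u^\pm|^2\dv\phi
-2\nabla u^\pm D\phi\nabla u^\pm
\pm\frac{\phi_1}{x_1}|\nabla u^\pm|^2\Big)dx=0 .
\end{equation}
\end{enumerate}
It is a \emph{weak solution} if, in addition,
$\D\{u>0\}\cap\Om\cap\{x_1>0\}$ is locally a $C^{2,\alpha}$ curve.
\end{definition}

From now on $u$ is a variational solution. In this section we estimate the two
phases separately.

\begin{lemma}\label{L:parts}
The functions $J_\pm$ are locally absolutely continuous in $(0,R)$, and
\[
(r^{-2}J_+)'=2r^{-2}I_+,\qquad J_-'=2I_-.
\]
\end{lemma}

\begin{proof}
For $\phi$ supported in the open set $U_\pm=B_R^+\cap\{\pm u>0\}$, an
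integration by parts turns \eqref{var} into
$\int\dv(x_1^{\pm1}\nabla u)\langle\nabla u,\phi\rangle\,dx=0$. So the
continuous function $\dv(x_1^{\pm1}\nabla u)$ vanishes wherever
$\nabla u\neq0$. It also vanishes in the interior of $\{\nabla u=0\}$, and
hence in all of $U_\pm$. We test this equation with
$\zeta\,(u\mp\varepsilon)^\pm$, where $\zeta\in C^1_0(B_R^+)$, and let
$\varepsilon\to0+$:
\[
\int\zeta e_\pm\,dx
=-\int x_1^{\pm1}u^\pm\langle\nabla u^\pm,\nabla\zeta\rangle\,dx .
\]
Take $\zeta=g(|x|)\eta(x_1/\delta)$, with $g$ as in \eqref{g} and $\eta$
smooth, $\eta=0$ on $(-\infty,1]$, $\eta=1$ on $[2,\infty)$. The term
containing $\eta'$ is bounded by a constant times the supremum of
$|x_1^{\pm1}u\,\D_1u|$ over $U_\pm\cap\{x_1<2\delta\}$. This supremum tends to
$0$ with $\delta$, by (ii) and the compactness of $\{0\}\times[-R,R]$. We let
$\delta\to0$ and use \eqref{fubini}. As $\psi$ is arbitrary,
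\[
I_\pm(r)=\int_{\D B_r^+}x_1^{\pm1}u^\pm\D_ru^\pm\,dS\quad\text{for a.e. }r .
\]
In the coordinates $x=(r\sin\theta,r\cos\theta)$ we have
\[
r^{-2}J_+(r)=\int_0^\pi(u^+)^2\sin\theta\,d\theta,\qquad
J_-(r)=\int_0^\pi\frac{(u^-)^2}{\sin\theta}\,d\theta .
\]
Since $x_1^{\pm1}u^\pm\D_ru^\pm\in L^1(B_R^+)$, these functions are locally
absolutely continuous and may be differentiated under the integral sign, which
gives the result.
\end{proof}

\begin{lemma}[Gas phase]\label{L:gas}
$I_+(r)/r\to0$ as $r\to0+$.
\end{lemma}

\begin{proof}
As $J_+\ge0$, Lemma \ref{L:parts} shows that $s^{-2}I_+(s)$ is integrable near
$0$. Since $I_+$ is nondecreasing,
$I_+(r)/(2r)\le\int_r^{2r}s^{-2}I_+(s)\,ds\to0$.
\end{proof}

\begin{lemma}[Fluid phase]\label{L:fluid}
The function $r^{-3}I_-(r)$ is nondecreasing on $(0,R]$. More precisely,
$(r^{-3}I_-)'\ge r^{-4}K$, where
\[
K(r):=\int_{B_r^+}\frac1{x_1}
\Big[\Big(\D_1u^--\frac{2u^-}{x_1}\Big)^2+(\D_2u^-)^2\Big]dx .
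\]
\end{lemma}

\begin{proof}
Write $v=u^-$. On almost every horizontal line, $v$ is absolutely continuous
up to the axis and $(v^2+(\D_1v)^2)/x_1$ is integrable. On such a line $v$
must vanish at $x_1=0$, and the Cauchy--Schwarz inequality gives
\[
v(x_1,x_2)^2\le\frac{x_1^2}2\int_0^{x_1}\frac{(\D_1v(t,x_2))^2}t\,dt
=o(x_1^2)\quad\text{as }x_1\to0+.
\]
The integrand of $K$ equals $e_--2\D_1(v^2/x_1^2)$. We integrate it first in
$x_1$, with no boundary term on the axis, and then in $x_2$. Since
$|dx_2|=(x_1/r)\,dS$ on $\D B_r^+$, we find
\[
rK=rI_--2J_-.
\]
Now $K$ is nondecreasing and $J_-'=2I_-$, so that
\[
K\le(rK)'=rI_-'-3I_-=r^4(r^{-3}I_-)'.\qedhere
\]
\end{proof}

\section{Pohozaev type identity}\label{S:identity}

This section contains the only step in which the two phases interact. Let
\[
h:=\sum_\pm x_1^{\pm1}\big((\D_2u^\pm)^2-(\D_1u^\pm)^2\big),\qquad
H(r):=\int_{B_r^+}h\,dx .
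\]
Clearly $|H|\le I_++I_-=I$.

\begin{theorem}\label{T:identity}
For a.e.\ $r\in(0,R)$,
\begin{equation}\label{identity}
rH'(r)-2H(r)=I_+(r)-I_-(r).
\end{equation}
\end{theorem}

\begin{proof}
With $g$ as in \eqref{g}, the field $\phi(x)=g(|x|)\,(x_1,-x_2)$ is admissible
in \eqref{var}. We have $\phi_1/x_1=g$ and, for $\xi\in\R^2$,
\[
\dv\phi=\frac{g'}{|x|}(x_1^2-x_2^2),\qquad
\xi D\phi\,\xi=g\,(\xi_1^2-\xi_2^2)+\frac{g'}{|x|}(x_1^2\xi_1^2-x_2^2\xi_2^2).
\]
Consequently
\[
|\xi|^2\dv\phi-2\,\xi D\phi\,\xi=(2g+|x|g')(\xi_2^2-\xi_1^2).
\]
By \eqref{var} and \eqref{fubini},
\[
0=\int_{B_R^+}\big[(2g+|x|g')h+g\,(e_+-e_-)\big]dx
=\int_0^R\psi\,\big[2H-rH'+I_+-I_-\big]dr ,
\]
and $\psi$ is arbitrary.
\end{proof}

\begin{corollary}\label{C:lower}
$H\ge-I_-$ on $(0,R]$.
\end{corollary}

\begin{proof}
By \eqref{identity} and $H\ge-I_+-I_-$,
\[
\Big(\frac Hr\Big)'=\frac{H+I_+-I_-}{r^2}\ge-\frac{2I_-}{r^2}.
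\]
Lemmas \ref{L:gas} and \ref{L:fluid} show that $|H(r)|/r\le I(r)/r\to0$ as
$r\to0+$. Integrating from $0$, and using $I_-(s)\le(s/r)^3I_-(r)$ for $s<r$,
we get
\[
\frac{H(r)}r\ge-\frac{2I_-(r)}{r^3}\int_0^rs\,ds=-\frac{I_-(r)}r.\qedhere
\]
\end{proof}

\section{Non-degeneracy and cusps}\label{S:cusp}

A second integration of \eqref{identity} completes the proof of the cusp
theorem.

\begin{proposition}\label{P:dini}
Every variational solution satisfies
$\displaystyle\int_0^R\frac{I(r)}{r^3}\,dr<\infty$.
\end{proposition}

\begin{proof}
Identity \eqref{identity} can be written as $(r^{-2}H)'=r^{-3}(I-2I_-)$.
Hence, by Corollary \ref{C:lower} and Lemma \ref{L:fluid}, for $0<\rho<R$,
\begin{align*}
\int_\rho^R\frac{I(r)}{r^3}\,dr
&=\frac{H(R)}{R^2}-\frac{H(\rho)}{\rho^2}+2\int_\rho^R\frac{I_-(r)}{r^3}\,dr\\
&\le\frac{I(R)}{R^2}+\big(\rho+2(R-\rho)\big)\frac{I_-(R)}{R^3}
\le\frac{3I(R)}{R^2}.\qedhere
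\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
A weak solution is a variational solution, so Proposition \ref{P:dini}
applies. But \eqref{nondeg} gives $r^{-3}I(r)\ge Cr^{2\gamma-2}$ near $0$, and
this function is not integrable there, since $2\gamma-2<-1$. The hypotheses of
the theorem are therefore contradictory, and its conclusion follows.
\end{proof}

\section{Optimal decay on $\{x_1=0\}$}\label{S:optimal}

This section is not needed for Theorem \ref{T:main}. We integrate
\eqref{identity} with the factor $r^{-4}$, which leads to a monotonicity
formula.

\begin{proof}[Proof of Theorem \ref{T:decay}]
Put
\[
A_+(r):=\int_{B_r^+}x_1(\D_1u^+)^2\,dx,\qquad
A_-(r):=\int_{B_r^+}\frac{(\D_2u^-)^2}{x_1}\,dx\le K(r).
\]
From the definitions,
\begin{equation}\label{split}
I_+-I_--H=2A_+-2A_-.
\end{equation}
Thus \eqref{identity} says that $(r^{-3}H)'=2r^{-4}(A_+-A_-)$. By Lemma
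\ref{L:fluid}, the function $M:=r^{-3}(H+2I_-)$ satisfies
\[
M'\ge2r^{-4}(A_+-A_-+K)\ge2r^{-4}A_+\ge0,
\]
and $0\le M\le3r^{-3}I$ by Corollary \ref{C:lower}. Let $r\le R/2$. As $A_+$
is nondecreasing and $\int_r^{2r}s^{-4}\,ds=\frac7{24}r^{-3}\ge\frac14r^{-3}$,
\[
2r^{-3}A_+(r)\le4\big(M(2r)-M(r)\big).
\]
By \eqref{split} we have $I\le r^3M+2A_+$, and therefore
\[
r^{-3}I(r)\le M(r)+4\big(M(2r)-M(r)\big)\le4M(R)\le12R^{-3}I(R).
\]
For $R/2<r\le R$ it suffices to note that $I(r)\le I(R)\le8(r/R)^3I(R)$.
\end{proof}

\begin{remark}\label{R:sharp}
The exponent $3$ is attained in each phase. On $\Om=\{x_1\ge0,\ |x|<2\}$
consider $u=|x_2|$ and $u=-x_1^2$. For both, the integrand in \eqref{var} is a
constant multiple of $\D_1(x_1\phi_1)-\D_2(x_1\phi_2)$, and (i) and (ii) are
evident, so both are variational solutions. They satisfy
\[
H=I_+=I=\tfrac23r^3\qquad\text{and}\qquad -H=I_-=I=\tfrac83r^3,
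\]
respectively, in agreement with \eqref{identity}. The first one, whose fluid
phase is empty, is a weak solution with the flat free boundary
$\sigma(t)=(t,0)$, and it satisfies \eqref{nondeg} with $\gamma=1$. Hence the
statement of Theorem \ref{T:main} holds for all $\gamma\in(0,1)$ and fails for
$\gamma=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACF}
H.~W. Alt, L.~A. Caffarelli and A.~Friedman,
\emph{Variational problems with two phases and their free boundaries},
Trans. Amer. Math. Soc. \textbf{282} (1984), 431--461.

\bibitem{CF}
L.~A. Caffarelli and A.~Friedman,
\emph{Partial regularity of the zero-set of solutions of linear and
superlinear elliptic equations},
J. Differential Equations \textbf{60} (1985), 420--433.

\bibitem{CI}
D.~Chae and O.~Yu. Imanuvilov,
\emph{Existence of axisymmetric weak solutions of the 3-D Euler equations for
near-vortex-sheet initial data},
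Electron. J. Differential Equations (1998), No.~26.

\bibitem{DHN}
G.~De~Philippis, J.~Hirsch and M.~Nahon,
\emph{Optimal regularity for vectorial, higher order and non-minimizing
Bernoulli problems}, arXiv:2609.12180 (2026).

\bibitem{DZ}
L.~Du and Y.~Zhao,
\emph{Free boundary problem for two-dimensional ElectroHydroDynamic Equations
with a gravity field}, arXiv:2601.01717 (2026).

\bibitem{JX}
Q.~Jiu and Z.~Xin,
\emph{On strong convergence to 3-D axisymmetric vortex sheets},
J. Differential Equations \textbf{223} (2006), 33--50.

\bibitem{restrepo}
D.~Restrepo,
\emph{On the regularity of stationary solutions to free boundary problems},
arXiv:2611.25345 (2026).

\bibitem{SVW}
M.~Smit Vega Garcia, E.~Varvaruca and G.~S. Weiss,
\emph{Singularities in axisymmetric free boundaries for ElectroHydroDynamic
equations}, Arch. Ration. Mech. Anal. \textbf{222} (2016), 573--601.
Numbering refers to arXiv:1512.04798.

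\bibitem{taylor}
G.~I. Taylor,
\emph{Disintegration of water drops in an electric field},
Proc. Roy. Soc. London Ser.~A \textbf{280} (1964), 383--397.

\bibitem{VW}
E.~Varvaruca and G.~S. Weiss,
\emph{Singularities of steady axisymmetric free surface flows with gravity},
Comm. Pure Appl. Math. \textbf{67} (2014), 1263--1306.

\bibitem{weinstein}
A.~Weinstein,
\emph{Generalized axially symmetric potential theory},
Bull. Amer. Math. Soc. \textbf{59} (1953), 20--38.

\bibitem{weiss}
G.~S. Weiss,
\emph{Partial regularity for weak solutions of an elliptic free boundary
problem}, Comm. Partial Differential Equations \textbf{23} (1998), 439--455.

\end{thebibliography}

\end{document}
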